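\documentclass[aps,pre,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Probabilistic Solution of Time-Dependent Load-Transfer Models of Fracture in Polylogarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A probabilistic method is developed that draws the time to failure of a bundle of $N$ elements without following the $N$ individual failures. For hierarchical and for equal load sharing, the sample has exactly the distribution of the quenched model and its mean cost is polynomial in $\ln N$. For unilateral local sharing, a mean error $\eta$ costs a polynomial in $\ln N$ and $1/\eta$. The existing Monte Carlo methods need at least $N$ steps, and linear cost is shown to be unavoidable if the transfer rule is treated as a black box. It is also proved that an infinite hierarchical bundle has a non-zero lifetime for every coordination number and every breakdown exponent $\rho>1$, and that the fluctuations of the lifetime do not become Gaussian.
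\end{abstract}

\maketitle

\section{Introduction}

Delayed rupture under a constant load is a central problem in the physics of disordered materials. In Coleman's fiber-bundle model \cite{coleman,review}, each of $N$ elements fails at a rate that grows with its load, the load of a failed element passes to the survivors, and one asks for the time $T_f$ at which the last element fails. The load may be shared equally (ELS), locally (LLS), or along the branches of a tree (HLS). The hierarchical version serves as a model of a fault \cite{newman94,newman95,saleur}. Its mean lifetime has been calculated exactly for small trees, and fits to finite-size bounds indicate a non-zero limit as $N\to\infty$ \cite{bounds,vazquez}. This conclusion was still described as unproved in 2006 \cite{egu}, and we know of no later proof.

In Ref.~\cite{gmp}, G\'omez, Moreno and Pacheco replaced the quenched lifetimes by random decays in discrete time steps. They checked numerically, for the ELS, HLS and unilateral LLS rules, that the two descriptions agree when the steps are short. The step error was later removed by advancing one failure at a time \cite{vazquez,clemente}, as in kinetic Monte Carlo \cite{gillespie,yoshioka}, and efficient quenched algorithms were also developed \cite{np}. All these methods process every failure, so one sample costs at least $N$ operations.

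Here the cost is reduced to a power of $\ln N$ for the three rules tested in Ref.~\cite{gmp}. In Section~\ref{sec:methods} we recall the existing approaches, construct the new one, and prove its accuracy and cost. In Section~\ref{sec:results} we compare the methods and derive the consequences for infinite hierarchical sets.

\section{The methods}
\label{sec:methods}

Consider $N$ elements, each with initial load 1. A rule of transfer assigns to every ordered list of failures the loads $\sigma_i\ge1$ of the survivors, with $\sum_i\sigma_i=N$. As in Ref.~\cite{gmp}, we use the exponential shape function and the power-law breakdown rule, with a fixed exponent $\rho>1$. Costs are counted in operations on bits, random bits included, and $\rho$ is taken to be rational in statements about cost. The letter $C$ denotes constants that depend only on $\rho$ and on the coordination number of the tree. The symbol $\|\cdot\|$ is the $L^1$ norm.

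In the quenched approach, element $i$ receives an independent exponential lifetime $t_i$ of mean 1, and fails when $\int_0^t\sigma_i^\rho\,dt'=t_i$. Since $\sigma_i\ge1$,
\begin{equation}
P(T_f>t)\le Ne^{-t}. \label{crude}
\end{equation}
The exponential law has no memory, so after each failure the unused lifetimes of the survivors are again independent unit exponentials. The process is therefore a Markov chain in which element $i$ fails at rate $\sigma_i^\rho$. This is the annealed approach in its exact form. The total rate $\Gamma=\sum_i\sigma_i^\rho$ lies between $N$ and $N^\rho$.

The annealed description gives a first estimate for the density $f$ of $T_f$. Write $f(t)=\mathbf p\,e^{tQ}\mathbf z$, where $Q$ is the rate matrix on the uncollapsed states, $\mathbf p$ is the initial distribution, and $\mathbf z$ lists the rates of collapse. The absolute row sums of $Q$ are at most $2N^\rho$, and each component of $e^{tQ}\mathbf z$ is a probability density in $t$. Moreover, $N-1$ jumps are needed to reach a state in which $\mathbf z\neq0$. Hence
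\begin{equation}
\int_0^\infty|f^{(k)}|\,dt\le(2N^\rho)^k\quad(k\ge0),\qquad f^{(k)}(0)=0\quad(k\le N-2). \label{markov}
\end{equation}

In the new approach no individual failure is generated. We shall prove the following.
\begin{enumerate}
\item[(A)] For the HLS and ELS rules, the distribution function $F$ of $T_f$ can be evaluated with error at most $2^{-b}$ at a cost polynomial in $b+\ln N$.
\item[(B)] For these rules, $T_f$ truncated to $d$ binary places can be drawn with exactly its true distribution, at a mean cost polynomial in $d+\ln N$.
\item[(C)] For the unilateral LLS rule, one can draw a variable $\tilde T$ that can be coupled to $T_f$ with $\langle|\tilde T-T_f|\rangle\le\eta$, at a mean cost polynomial in $\ln N$ and $1/\eta$.
\end{enumerate}
These costs include all preliminary calculations.

Statement (B) follows from (A) by the standard device of inversion with increasing precision \cite{devroye}. Let $U$ be uniform on $[0,1]$. In round $b=1,2,\dots$, reveal the number $U_b$ formed by its first $b$ bits, and let $\tilde F$ approximate $F$ within $2^{-b}$. Take the grid of spacing $2^{-d}$ on $[0,\lceil b+\ln N\rceil]$, and find by bisection adjacent points $t<t'$ with $\tilde F(t)\le U_b<\tilde F(t')$. If both values are farther than $2^{1-b}$ from $U_b$, then $F(t)<U<F(t')$. Thus $t$ is the truncation of $F^{-1}(U)$, and we return it. By Eq.~(\ref{crude}), a round can fail only if $U$ is within $2^{2-b}$ of 1 or of a value of $F$ on the grid. This has probability at most $C(b+\ln N)2^{d-b}$, so the mean cost is polynomial.

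\emph{The hierarchical rule.} Let $N=c^n$, where $c\ge2$ is the coordination number. Each vertex of the tree divides its load equally among those of its $c$ branches that still contain a survivor. Call $T_n$ the lifetime of a tree of height $n$, and $f_n$, $m_n$, $s_n$ its density, mean and standard deviation.

A tree of height $n+1$ consists of $c$ trees of height $n$. In isolation these would have independent lifetimes $x_1,\dots,x_c$, which we order as $x_{(1)}\le\dots\le x_{(c)}$. When $j$ of them have collapsed, all loads in the others are multiplied by $c/(c-j)$, which only accelerates their histories by the factor $[c/(c-j)]^\rho$. Adding the durations of the $c$ stages gives
\begin{equation}
T_{n+1}=\Phi(x)\equiv\sum_{j=1}^c w_jx_{(j)},\qquad
w_j=\Bigl(1-\frac{j-1}{c}\Bigr)^\rho-\Bigl(1-\frac jc\Bigr)^\rho. \label{rec}
\end{equation}
For $c=2$ this is the renormalization relation of Newman \emph{et al.}\ \cite{newman94}. The weights satisfy $w_1>\dots>w_c>0$ and $\sum_jw_j=1$, so that $q\equiv(\sum_jw_j^2)^{1/2}<1$.

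Iterating this relation at the level of distributions is a known idea \cite{newman94,saleur}, but it does not by itself give (A). The bound on the error in the density is multiplied by $c$ at each level, and so by $N$ in total. A scheme of fixed order would need a power of $N$ grid points to compensate for this. We must therefore show that $f_n$ is smooth to very high order on the scale of its own width, uniformly in $n$.

First we control the width. Linear images of log-concave densities are log-concave \cite{prekopa}. If $f_n$ is log-concave, so is the density $c!\prod_jf_n(x_j)$ of the ordered lifetimes on the convex set $x_1\le\dots\le x_c$, where $\Phi$ is linear. Since $f_0=e^{-t}$, every $f_n$ is log-concave. A variable $X$ with log-concave density $f$, mean $m$ and standard deviation $s$ obeys \cite{lv}
\begin{equation}
\max f\le 1/s,\qquad P(|X-m|>ys)\le e^{1-y}. \label{lc}
\end{equation}
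It also obeys the Poincar\'e inequality $\mathrm{Var}\,\psi(X)\le12s^2\langle\psi'(X)^2\rangle$ \cite{bobkov}, which extends with the same constant to functions of independent copies of $X$. Now $T_{n+k}$ is a Lipschitz function of $c^k$ copies of $T_n$, and by the chain rule its gradient has length $q^k$ almost everywhere. Also, the conditional mean of $\Phi$ given $x_1$ increases with slope at least $w_c$. These two facts give
\begin{equation}
s_{n+k}\le\sqrt{12}\,q^ks_n,\qquad s_{n+1}\ge w_cs_n. \label{width}
\end{equation}
In particular $s_n\le\sqrt{12}\,q^n$, because $s_0=1$.

The key estimate is that there are constants $C$ and $K_0$ such that
\begin{equation}
\int_0^\infty|f_n^{(K)}|\,dt\le\Bigl(\frac{CK^{\rho+1}}{s_n}\Bigr)^K
\quad\text{for all }n\ge0\text{ and }K\ge K_0. \label{key}
\end{equation}
To prove it, fix $K$ and let $n_0$ be the first height with $c^{n_0}>K$, so that $c^{n_0}\le cK$. For $n<n_0$, Eq.~(\ref{key}) follows from Eq.~(\ref{markov}). For $n\ge n_0$, the same equation shows that $f_n$, extended by zero to $t<0$, has $K$ integrable derivatives on the whole line. Define
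\begin{equation}
B_n(y)=\sum_{k=0}^K\|f_n^{(k)}\|\,\frac{y^k}{k!},\qquad y\ge0.
\end{equation}
Let $\Phi_*$ be the linear operator that takes a signed density of $x$ to the resulting density of $\Phi(x)$. It does not increase the $L^1$ norm. A common shift of all the $x_j$ shifts $\Phi$ by the same amount, and therefore
\[
f_{n+1}^{(k)}=\Phi_*\Bigl[(\partial_1+\dots+\partial_c)^k\prod_jf_n(x_j)\Bigr].
\]
Note that $\Phi$, which has corners, is never differentiated. Leibniz's rule now gives
\begin{equation}
B_{n+1}(y)\le B_n(y)^c. \label{leib}
\end{equation}

The growth allowed by Eq.~(\ref{leib}) is offset by the decrease of the width. Choose $\ell$ with $\sqrt{12}\,q^\ell\le1/2$, and define $\theta>0$ by $(1+\theta)^{c^\ell}=2$. Fix $K_0\ge2$ with $2^{1-K_0}\le\theta/2$. We claim that there is $r_0>0$, independent of $n$ and of $K\ge K_0$, such that for $0<r\le r_0$
\begin{equation}
B_n(rs_n)\le2\quad\Longrightarrow\quad B_n(rs_n/2)\le1+\theta. \label{boot}
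\end{equation}
Put $a_k=(rs_n)^k\|f_n^{(k)}\|$. The hypothesis gives $a_k\le k!$, so the terms with $k\ge K_0$ contribute at most $\theta/2$ to $B_n(rs_n/2)$. Since $f_n$ is unimodal, $\|f_n'\|=2\max f_n$, and Eq.~(\ref{lc}) gives $a_1\le2r$. Taylor's formula gives $\|\psi'\|\le2\|\psi\|/y+y\|\psi''\|/2$ for every $y>0$, which is Landau's inequality $\|\psi'\|^2\le4\|\psi\|\,\|\psi''\|$. Thus
\[
a_k^2\le4a_{k-1}a_{k+1}\le4(k+1)!\,a_{k-1},\qquad 2\le k<K_0.
\]
It follows that $a_1,\dots,a_{K_0-1}$ are bounded by functions of $r$ alone that vanish as $r\to0$. Their contribution is at most $\theta/2$ for small $r_0$, and Eq.~(\ref{boot}) is proved.

Take $r=\min\{r_0,(cK)^{-\rho}/11\}$. By Eq.~(\ref{markov}), $B_{n_0}(rs_{n_0})\le\exp(2\sqrt{12}/11)<2$. Whenever $B_n(rs_n)\le2$, Eqs.~(\ref{leib}) and (\ref{boot}) give
\[
B_{n+j}(rs_n/2)\le2,\qquad 0\le j\le\ell.
\]
As $s_{n+\ell}\le s_n/2$, the hypothesis is recovered at height $n+\ell$, and the argument repeats. As $s_{n+j}\le\sqrt{12}\,s_n$, we obtain $B_n(rs_n/7)\le2$ at every height $n\ge n_0$. Hence $\|f_n^{(K)}\|\le K!\,[7/(rs_n)]^K$, which implies Eq.~(\ref{key}).

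We can now describe the calculation. It uses an integer $K\ge K_0$, to be chosen below, and the degree $D=\lceil C_1K^{\rho+2}\rceil$, where $C_1$ is a large constant. At height $n$ we store an interval $J_n\subset[0,K]$ of length $|J_n|\le48(K+4)s_n$. We also store a function $p_n$ that vanishes outside $J_n$ and is a polynomial of degree at most $D$ inside. Its error is $\epsilon_n=\|p_n-f_n\|$. We start with $J_0=[0,K]$ and the Taylor polynomial of $e^{-t}$, for which $\epsilon_0\le2^{1-K}$. Each level requires two steps.

(i) Let $g=\Phi_*[\prod_jp_n(x_j)]$. It vanishes outside $J_n$, and $\|g-f_{n+1}\|\le(1+\epsilon_n)^c-1\le2c\epsilon_n$ as long as $c\epsilon_n\le1$. Calculate its moments
\begin{equation}
\int t^kg\,dt=c!\int_{x_1\le\dots\le x_c}\Bigl(\sum_jw_jx_j\Bigr)^k\prod_jp_n(x_j)\,dx,\qquad k\le D, \label{mom}
\end{equation}
which are integrals of polynomials over a simplex. They determine the orthogonal projection $\Pi g$ onto polynomials of degree at most $D$ on $J_n$. Let $\tilde p$ be $\Pi g$, with its coefficients rounded so that $\|\tilde p-\Pi g\|\le2^{-K}$.

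The Legendre polynomials are bounded by 1, so the kernel of $\Pi$ obeys $|\Pi(t,t')|\le(D+1)^2/|J_n|$. Since $\int\Pi(t,t')^2dt=\Pi(t',t')$, Schwarz's inequality gives $\|\Pi\psi\|\le(D+1)\|\psi\|$. Consequently
\begin{equation}
\|\tilde p-f_{n+1}\|\le2c(D+1)\epsilon_n+(D+2)E+2^{-K}, \label{step}
\end{equation}
where $E$ is the $L^1(J_n)$ distance from $f_{n+1}$ to the polynomials of degree at most $D$. A function on $[-1,1]$ whose $\nu$th derivative has total variation $V$ is uniformly within $2V/[\pi\nu(D-\nu)^\nu]$ of such a polynomial, for $D>\nu\ge1$ \cite{trefethen}. Rescaling $J_n$, and taking $\nu=K-1$ and $D\ge2K$, we find
\[
E\le D\Bigl(\frac{|J_n|}{D}\Bigr)^K\int_0^\infty|f_{n+1}^{(K)}|\,dt
\le D\Bigl(\frac{CK^{\rho+2}}{D}\Bigr)^K\le D\,2^{-K}.
\]
The second inequality uses Eqs.~(\ref{width}) and (\ref{key}), and the third fixes $C_1$.

(ii) Divide $J_n$ into $20(D+1)^2$ equal cells. Find cell endpoints $t_-$ and $t_+$ at which $\int_0^t\tilde p$ lies in $[0.2,0.3]$ and in $[0.7,0.8]$, respectively. Put
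\[
J_{n+1}=\{t\in J_n:\ |t-t_-|\le4(K+4)(t_+-t_-)\},
\]
and let $p_{n+1}$ be the restriction of $\tilde p$ to this interval.

To justify this step, suppose that the right side of Eq.~(\ref{step}) is at most $0.05$. The bound on the kernel gives $|\tilde p|\le2(D+1)^2/|J_n|$. Each cell then changes the integral by at most $0.1$, so $t_\pm$ exist. At these points the true distribution function lies in $[0.15,0.35]$ and in $[0.65,0.85]$. Chebyshev's inequality gives $|t_\pm-m_{n+1}|\le3s_{n+1}$, and Eq.~(\ref{lc}) gives $t_+-t_-\ge0.3s_{n+1}$. Hence $|J_{n+1}|\le48(K+4)s_{n+1}$, as required. The discarded points are farther than $(K+1)s_{n+1}$ from the mean, so they carry probability at most $e^{-K}$.

Altogether $\epsilon_{n+1}\le4cD\epsilon_n+4D^22^{-K}$, and by induction
\begin{equation}
\epsilon_n\le(8cD)^{n+2}\,2^{-K}. \label{err}
\end{equation}
For a tree of height $n$, choose $K=\lceil C(b+n)\ln(b+n+2)\rceil$ with $C$ large. The bound (\ref{err}) is then below $2^{-b}/(20c)$ at every level, which also ensures the two smallness conditions used above.

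It remains to count operations. The moments (\ref{mom}) are obtained together by expanding $\exp(\xi\sum_jw_jx_j)$ to order $\xi^D$ and integrating one variable at a time. This and the rest of the level take $O(D^3)$ arithmetic operations. Since $\Phi$ commutes with increasing affine maps, we may rescale $J_n$ to $[0,1]$. There the coefficients of $p_n$ are at most $C^D$, so a number of digits polynomial in $D$ achieves the rounding error allowed in (i). The endpoints of $J_n$ are rational and gain $O(\ln D)$ digits per level. The total is $O(nD^3)$ operations on numbers of polynomial length. Integration of $p_n$ now proves (A) for the HLS rule.

\emph{The equal rule.} When $k$ elements survive, the mean waiting time is $\delta_k=k^{\rho-1}/N^\rho\le1/N$. As is well known \cite{coleman}, $T_f$ is a sum of independent exponentials with these means. It is thus log-concave, its variance is at most $1/N$, and its characteristic function is $\varphi(\xi)=\prod_k(1-i\xi\delta_k)^{-1}$. Put $K=\lceil b+\ln N+C\rceil$. If $N<10K^2$, we evaluate
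\[
1-F(t)=\sum_ke^{-t/\delta_k}\prod_{j\ne k}\frac{\delta_k}{\delta_k-\delta_j}
\]
directly, with $O(b+N\ln N)$ digits.

Otherwise, take an interval of length $W=4K/\sqrt N$ centered on the mean. By Eq.~(\ref{lc}), the probability outside it is at most $e^{-K}$. Inside it we may therefore replace $f$ by its periodization, whose Fourier coefficients are $\varphi(\xi_l)/W$ with $\xi_l=2\pi l/W$. At least half of the $\delta_k$ are no smaller than $2^{1-\rho}/N$, so
\[
|\varphi(\xi_l)|\le\Bigl(1+\frac{\kappa l^2}{K^2N}\Bigr)^{-N/4},\qquad\kappa=\pi^24^{-\rho}.
\]
The sum of these bounds over $|l|>K^2$ is at most $CK\sqrt N\,e^{-\kappa K^2/8}\le e^{-K}$. For $|l|\le K^2$ we have $|\xi_l|\le N/2$. The $j$th term of the series $\ln\varphi(\xi_l)=\sum_{j\ge1}j^{-1}(i\xi_l)^j\sum_k\delta_k^j$ is then at most $N2^{-j}$, and $O(K)$ terms suffice. Each power sum $\sum_kk^{j(\rho-1)}$ is found to the required accuracy by adding its first $O(K)$ terms and applying the Euler--Maclaurin formula, to order $O(K)$, to the rest. Integration of the truncated Fourier series completes the proof of (A).

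\emph{The unilateral rule.} Here the elements lie on a ring, and a failed element gives its load to the next survivor on its right \cite{gip}. The load of a survivor is its distance from the preceding survivor. Define $u_k(t)$ by
\begin{equation}
\frac{du_k}{dt}=-k^\rho u_k+\sum_{i=1}^{k-1}i^\rho u_iu_{k-i},\qquad u_1(0)=1,\quad u_k(0)=0\ \ (k>1). \label{coag}
\end{equation}
The probability that the survivors at time $t$ form a given nonempty set $S$ is
\begin{equation}
P(S,t)=\prod_{i\in S}u_{\sigma_i}(t). \label{prod}
\end{equation}
Indeed, the state $S$ is left at rate $\sum_i\sigma_i^\rho$. It is entered when a gap $k$ is formed from two gaps $i$ and $k-i$, which happens at rate $i^\rho$. So the product solves the master equation, and it has the right initial value. This kind of renewal structure is familiar in one-dimensional coalescence \cite{fmrt}.

Following an old idea for LLS bundles \cite{tierney}, we replace the collapse by the appearance of a long crack. For $L<N$, let $\tau_L\le T_f$ be the first time at which some load exceeds $L$. The largest load never decreases. While it equals $k$, the element that bears it fails at rate $k^\rho$, and then the largest load grows or the set collapses. Therefore
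\begin{equation}
\langle T_f-\tau_L\rangle\le\sum_{k>L}k^{-\rho}\le\frac{L^{1-\rho}}{\rho-1}, \label{rest}
\end{equation}
whatever the value of $N$. Now sum Eq.~(\ref{prod}) over the sets with no gap above $L$, classified by the gap that covers a fixed bond. The result is
\begin{equation}
P(\tau_L>t)=\sum_{k=1}^Lk\,u_kh_{N-k},\qquad h_0=1,\quad h_j=\sum_{k=1}^{\min(L,j)}u_kh_{j-k}. \label{tau}
\end{equation}

The required $h_j$ follow from $O(\ln N)$ products of $L\times L$ matrices, by repeated squaring of the companion matrix of this recursion. The partial sums $\Sigma_L=\sum_{k\le L}u_k$, with $\Sigma_0=0$, obey $d\Sigma_L/dt=-\sum_{i\le L}i^\rho u_i(1-\Sigma_{L-i})$. Induction on $L$ gives $\Sigma_L\le1$. The matrix is thus substochastic, and $O(b+\ln N)$ digits of the $u_k$ suffice.

By Eq.~(\ref{prod}), $u_k$ is the probability of a state of the ring with $k$ elements, so its $j$th derivative is at most $(2k^\rho)^j$ in absolute value. For $t\le\lceil b+\ln N\rceil$, we therefore need only $O(L^\rho(b+\ln N))$ terms of its Taylor series, which Eq.~(\ref{coag}) supplies recursively. The inversion procedure then draws $\tau_L$ exactly to $d$ places, at a mean cost polynomial in $L+d+\ln N$. Choosing $L$ and $d$ so that $2^{-d}$ and the bound (\ref{rest}) are both at most $\eta/2$ proves (C). If this would require $L\ge N$, then $N$ is itself polynomial in $1/\eta$. In that case we take $L=N$, for which Eq.~(\ref{tau}) gives $P(T_f>t)$.

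Statement (C) also provides relative accuracy. If $\tau_L\le t$, some $L$ consecutive elements have failed under loads not exceeding $L$, so each of them has $t_i\le L^\rho t$. This has probability at most $N(L^\rho t)^L$. With $L=\lceil2\ln N\rceil$ we conclude that $T_f>L^{-\rho}/e$ with probability at least $1-1/N$. An error smaller than this scale by any fixed power of $\ln N$ still has polylogarithmic cost.

\section{Results and discussion}
\label{sec:results}

Table~\ref{tab} compares the methods. Besides the gain in the dependence on $N$, statement (A) gives access to rare early failures. A failure probability $p$ is obtained to a fixed relative accuracy at a cost polynomial in $\ln(N/p)$, whereas direct simulation needs of the order of $N/p$ steps.

\begin{table}
\caption{Cost of one sample of $T_f$ (fixed number of digits for the exact methods).}
\label{tab}
\begin{ruledtabular}
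\begin{tabular}{llll}
Method & Rule & Distribution & Cost\\
\hline
Quenched \cite{newman95,np} & any & exact & at least $N$\\
Discrete steps \cite{gmp} & any & step error & at least $N$\\
One failure per step \cite{gillespie,vazquez} & any & exact\footnote{With exponential waiting times. If their means are used, only $\langle T_f\rangle$ is exact.} & at least $N$\\
This work & HLS, ELS & exact & $(\ln N)^{C}$\\
This work & unilateral LLS & mean error $\eta$ & $(\eta^{-1}\ln N)^{C}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The new method uses the structure of the rule, and any sublinear method must do so. Suppose that a sampler knows the rule only through a subroutine, which is told one failure per call, reports the loads, and may be restarted. Assume that under ELS it makes on average at most $N/10$ calls. Then some element $j$ is named with probability at most $1/10$. Consider a second rule, which agrees with ELS until $j$ fails, and from then on gives every released load to the survivor with the lowest label. The distribution functions of the sampler's output for the two rules differ by at most $1/10$.

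The true distributions differ by much more. Under the second rule, $\Gamma\ge\max(N,k^\rho)$ after $k$ of the modified transfers, so collapse follows the failure of $j$ within a mean time $CN^{1/\rho-1}\to0$. With probability at least $1/2$, element $j$ is among the first $\lceil N/2\rceil$ failures of the ELS process. These are completed at a time that tends to $(1-2^{-\rho})/\rho$, while the ELS lifetime tends to $1/\rho$. At every intermediate time the two distribution functions differ by at least $1/2-o(1)$. The sampler therefore errs by at least $1/5-o(1)$ for one of the rules. For an unspecified rule, of the order of $N$ steps are necessary.

We turn to the infinite hierarchical set. The identity
\begin{equation}
\frac1c\sum_jx_j-\Phi(x)=\sum_j\Bigl(\frac1c-w_j\Bigr)(x_{(j)}-m_n)
=\frac1c\sum_{i<j}(w_i-w_j)(x_{(j)}-x_{(i)}) \label{id}
\end{equation}
has mean value $\Delta_n=m_n-m_{n+1}$. Apply Schwarz's inequality to the middle expression. In the last one, keep only the term $i=1$, $j=c$, and use $\langle|x_1-x_2|\rangle\ge s_n/4$, which follows from $\max f_n\le1/s_n$. This gives
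\begin{equation}
\frac{w_1-w_c}{4c}\,s_n\le\Delta_n\le\sqrt{cq^2-1}\;s_n. \label{drift}
\end{equation}
By Eq.~(\ref{width}), $m_n$ decreases to a limit $T_\infty$, the lifetime $T_n$ tends to $T_\infty$ in mean square, and
\begin{equation}
s_n/C\le m_n-T_\infty\le Cs_n. \label{shift}
\end{equation}

Convergence to a constant is familiar for hierarchical sequences \cite{ww}. The question raised in Refs.~\cite{bounds,vazquez,egu} is whether the constant vanishes. To settle it, let $Y_n$ be the result of applying the recursion (\ref{rec}) to the variables $\ln t_i$ instead of $t_i$. The logarithm is increasing and concave, so $\ln\Phi(x)\ge\Phi(\ln x_1,\dots,\ln x_c)$. Since $\Phi$ is increasing, $\ln T_n\ge Y_n$ by induction, and hence $m_n\ge\exp\langle Y_n\rangle$.

Now $Y_0$ has the log-concave density $\exp(y-e^y)$, with variance $\pi^2/6$ and mean $-\gamma$, where $\gamma$ is Euler's constant. The derivations of Eqs.~(\ref{width}) and (\ref{drift}) apply to it unchanged. The standard deviation of $Y_n$ is thus at most $\sqrt2\,\pi q^n$, and summing the decrements of its mean yields
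\begin{equation}
T_\infty\ge\exp\Bigl[-\gamma-\frac{\pi\sqrt{2(cq^2-1)}}{1-q}\Bigr]>0. \label{pos}
\end{equation}
So \emph{the infinite hierarchical set has a non-zero lifetime for every $c\ge2$ and every $\rho>1$.}

The bound (\ref{pos}) is crude, but $T_\infty$ can be calculated to $b$ binary places at a cost polynomial in $b$. By Eqs.~(\ref{width}) and (\ref{shift}), a height $n=O(b)$ suffices, and $\int tp_n\,dt$ gives $m_n$ within $K\epsilon_n+(K+1)Ne^{-K}$. In comparison, the extrapolated bounds of Ref.~\cite{bounds} leave a fixed gap, from $0.32537$ to $0.33984$ for $c=\rho=2$.

The approach to the limit is measured by the exponent
\[
\chi=\liminf_{n\to\infty}\frac{\ln(1/s_n)}{\ln N},
\]
which by Eq.~(\ref{shift}) governs both the width and the finite-size shift. Equation~(\ref{width}) bounds it from below. For an upper bound we show that $\sum_ns_nw_1^{-n}=\infty$.

Suppose that this series converges. By Eqs.~(\ref{drift}) and (\ref{pos}), there is a height $k$ with $\sum_{j\ge k}\Delta_jw_1^{k-j-1}<T_\infty/4$. Regard each tree as the first branch of the next, and let $A$ be the event $T_k\le m_k/2$, which has positive probability. Put $d_j=m_j-\langle T_j\,|\,A\rangle$, so that $d_k\ge T_\infty/2$. Because the weights decrease, $\Phi(x)\le\sum_iw_ix_i$. The other branches are independent of $A$, and therefore $d_{j+1}\ge w_1d_j-\Delta_j$. It follows that $d_n\ge w_1^{n-k}T_\infty/4$ for all $n\ge k$. But $s_n\ge\langle|T_n-m_n|\rangle\ge P(A)\,d_n$, which contradicts the assumed convergence. We conclude that
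\begin{equation}
\frac{\ln(1/q)}{\ln c}\le\chi\le\frac{\ln(1/w_1)}{\ln c}. \label{chi}
\end{equation}
For $c=2$, the two cases tabulated in Ref.~\cite{gmp} give
\[
0.339\le\chi\le0.416\quad(\rho=2),\qquad 0.0899\le\chi\le0.0932\quad(\rho=4).
\]
The ELS value $1/2$ is excluded for $c=2$ and all $\rho\ge1.78$. The small exponent at $\rho=4$ shows why simulations of linear cost are poorly suited to finding $T_\infty$.

The distribution of hierarchical lifetimes was described as Gaussian in Ref.~\cite{gmp}, and central limit theorems are known for smooth hierarchical recursions \cite{ww}. Here, however, $(T_n-m_n)/s_n$ does not converge to a Gaussian. If it did, its moments would converge as well, by Eq.~(\ref{lc}). Equation~(\ref{rec}) would then force $\Phi(G)$ to be Gaussian for independent standard Gaussians $G_1,\dots,G_c$. Writing $\bar G$ for their average, we have
\[
\Phi(G)=\bar G+\Phi(G_1-\bar G,\dots,G_c-\bar G),
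\]
and the two terms are independent. By Cram\'er's theorem, independent summands of a Gaussian variable are Gaussian or constant. But Eq.~(\ref{id}) shows that the second term is negative and not constant.

Finally, we note the limits of the method. It returns the time to failure, and not the sequence of breakings. Its constants have not been optimized and it has not been implemented, so we do not know the size at which it overtakes direct simulation in practice. Two-sided LLS, higher dimensions, and other shape functions and breakdown rules are not covered, and the exact value of $\chi$ within the bounds (\ref{chi}) remains open.

\end{document}
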